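\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A polynomial bound for $\mu/\tau$]{A polynomial bound for the quotient of Milnor and Tjurina numbers of isolated complete intersection singularities}
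\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-dimensional isolated complete intersection singularity satisfies $\mu/\tau=O(n^2\log n)$, with an explicit constant that does not depend on the codimension. Hypersurfaces show that no bound of order smaller than $\sqrt n$ is possible. Thus the optimal constant in a problem of Almir\'on grows polynomially with the dimension, uniformly in the codimension. The proof compares the $\delta$-invariant of a polar curve with the number of adjunction conditions of the singularity.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^N,0)$ be an isolated complete intersection singularity (ICIS) of dimension $n\geq1$ and codimension $r=N-n$, with equations $f=(f_1,\dots,f_r)$ and local ring $\cO$. We always assume that $X$ is singular at $0$. Its Milnor number $\mu$ is the middle Betti number of the Milnor fiber. Its Tjurina number is the dimension of the base of the miniversal deformation:
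\[
\tau=\dim_\C T^1,\qquad T^1=\cO^r\Big/\Big\langle \frac{\partial f}{\partial x_1},\dots,\frac{\partial f}{\partial x_N}\Big\rangle .
\]
Greuel \cite{greuel} and Looijenga and Steenbrink \cite{LS} proved that $\tau\leq\mu$. Almir\'on asked how small $\tau$ can be.

\begin{prob}[{\cite[Problem 1]{almiron}}]\label{problem}
For ICIS of dimension $n$ and codimension $r$, decide whether there is an optimal rational number $\lambda<1$ with $\mu-\tau<\lambda\mu$.
\end{prob}

For hypersurfaces the problem is settled. Liu \cite{liu} deduced $\mu/\tau\leq n+1$ from the Brian\c{c}on--Skoda theorem. Almir\'on \cite{almiron} proved the sharp bound $4/3$ for plane curves, which answered a question of Dimca and Greuel \cite{DG}. Ma and Zuo \cite{MZ} recently found the sharp bound in every dimension, and in particular the bound $3/2$ that Almir\'on had conjectured for surfaces.

In higher codimension the literature contains much less. For curves, $\mu/\tau<2$ by \cite[Theorem 1.1]{DG}. For surfaces, $\mu/\tau\leq2$ follows from Wahl's inequality \cite[Cor.~2.9]{wahl} and Enokizono's theorem \cite{eno} that the Milnor fiber has nonpositive signature. For arbitrary $n$, Parameswaran and Upmanyu \cite{PU} showed that $\mu$ is bounded by some function of $\tau$ and $n$, but their proof gives no estimate for that function. Our main result is the following.

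\begin{theorem}\label{main}
For every ICIS of dimension $n\geq 1$ and any codimension,
\[
\frac{\mu}{\tau}<80\,n^3 .
\]
If $n\geq20$, then moreover
\[
\frac{\mu}{\tau}<131\,n^2\log n .
\]
\end{theorem}

So the inequality in Problem \ref{problem} holds with $\lambda=1-1/(80n^3)$ for all $r$ at once. There are hypersurfaces with $\mu/\tau\geq(1+o(1))\sqrt{\pi n/6}$ (Example \ref{fermat}), so the true growth in $n$ is polynomial. We do not determine the optimal constant, nor the optimal exponent.

The arguments for hypersurfaces present $T^1$ as the cokernel of a nilpotent operator on the Milnor algebra, and this description is lost when $r>1$. We work instead on a general polar curve $\Gamma$ of $X$. There $T^1$ is the quotient of a fractional ideal by two elements. Hence $\tau$ is large as soon as $\cO$ has an ideal of small colength whose order along $\Gamma$ is close to $\delta(\Gamma)$ (Section \ref{sec:polar}). Such ideals are cut out by adjunction conditions, and we bound their colengths in Section \ref{sec:adj}. In Section \ref{sec:quot} we combine the estimates. In large codimension their leading terms cancel exactly, and this is why no exponential factor appears.

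The idea that $\mu/\tau$ is governed by adjunction conditions is Almir\'on's \cite{almiron}, building on \cite{wahl}. Frobenius methods were applied to $\mu/\tau$ by Ma and Zuo \cite{MZ}. Counting adjunction conditions by differential operators in characteristic $p$ comes from recent work on Durfee's conjecture for hypersurfaces: see Liu, Yau and Zhang \cite{LYZ} and the work of Du described there. Theorem \ref{colength} adapts that idea to any codimension.

Throughout, $\ell$ denotes length, $e(\cdot)$ is Hilbert--Samuel multiplicity, and $\log$ is the natural logarithm.

\section{Remarks on the polar curve}\label{sec:polar}

Curves are covered by \cite{DG}, so from now on $n\geq2$. By finite determinacy, and after choosing a minimal embedding, we may assume that the $f_i$ are polynomials of order at least two. We take an affine representative $X$ that is smooth outside $0$, and shrink it when needed. Let $R$ be the algebraic local ring of $\C^N$ at $0$, let $I=(f_1,\dots,f_r)$, and let $(\cO,\fm)=R/I$. Let $A$ be the Jacobian matrix, with columns $\xi_j=\partial f/\partial x_j$. We need the following facts on determinantal modules.

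\begin{theorem}[{\cite[Section A2.6, Theorem A2.10]{eis}}]\label{BE}
Let $\varphi$ be an $r\times q$ matrix, $q\geq r$, over a Cohen--Macaulay local ring $B$. Suppose that its ideal $I_r(\varphi)$ of maximal minors is proper of height $h=q-r+1$. Put $M_0=B/I_r(\varphi)$ and $M_i=\operatorname{Sym}^i(\operatorname{coker}\varphi)$ for $i\geq 1$. Then $M_i$ has a free resolution of length $h$ for $0\leq i\leq h$. Dualizing the Eagon--Northcott complex gives $\operatorname{Ext}^h_B(M_0,B)\cong M_{h-1}$.
\end{theorem}

If $B=\cO$ and $h=n$, then $M_0,\dots,M_n$ all have the same length. Indeed, add to $\varphi$ a parameter times a general constant matrix. By Theorem \ref{BE} each $M_i$ deforms flatly, and the support splits into reduced points where $\varphi$ has corank one.

Fix a log resolution $\pi:\tX\to X$ of $\fm\cdot I_r(A)$ that is an isomorphism outside $0$. Write $I_r(A)\cO_{\tX}=\cO_{\tX}(-C)$. Let $\omega_0=dx/df$ be the usual generator of $\omega_X$, and let $K$ be the divisor of $\pi^*\omega_0$. By Cramer's rule, the subsheaf $\cN\subset\cO_{\tX}^r$ generated by the $\xi_j$ is locally free of rank $r$, and $\det\cN=\cO_{\tX}(-C)$.

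Let $P\to\tX$ be the bundle of rank one quotients of $\cN$. It is smooth of dimension $N-1$, and the $\xi_j$ generate $\cO_P(1)$. Choose general linear coordinates and put
\[
\tG=\{\xi_3=\dots=\xi_N=0\}\subset P,\qquad \Gamma=V\big(I_r(\xi_3,\dots,\xi_N)\big)\subset X .
\]
By Bertini's theorem, $\tG$ is a smooth curve. It is transverse to $P|_E$ for each exceptional prime divisor $E$, and it avoids any prescribed closed subset of codimension two. After shrinking $X$, the map $\tG\to\Gamma$ is an isomorphism outside $0$. The ideal of $\Gamma$ lies in $\fm$ and has height at most $n-1$. So $\Gamma$ is a Cohen--Macaulay curve through $0$. It is therefore reduced, and $\tG$ is its normalization.

Let $\tO$ be the normalization of $\cO_{\Gamma,0}$, and put $\delta=\ell(\tO/\cO_{\Gamma,0})$. Let $b$ run over the $s$ points of $\tG$ above $0$, and let $v_b$ be the corresponding valuations. Each $b$ lies over exactly one exceptional prime divisor $E_b$, whose local equation is a uniformizer at $b$. For an ideal $\fa\subset\cO$ of finite colength put $v(\fa)=\sum_b v_b(\fa)$.

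The ideal $\fj=I_r(\xi_2,\dots,\xi_N)\subset\cO$ is $\fm$-primary. The L\^e--Greuel formula \cite{greuel2,le} gives
\[
m:=\ell(\cO/\fj)=\mu+\mu(X\cap\{x_1=0\})\geq\mu .
\]
We will bound $m/\tau$.

Let $\Lambda_0=\cO_{\Gamma,0}$, and let $\Lambda_i=\operatorname{Sym}^i\big(\cO^r/\langle\xi_3,\dots,\xi_N\rangle\big)$ for $1\leq i\leq n-1$. By Theorem \ref{BE} these modules have projective dimension $n-1$ over $\cO$. Hence they are torsion-free $\Lambda_0$-modules of rank one.

Up to a unit there is a unique surjection $y:\tO^r\to\tO$ that kills $\xi_3,\dots,\xi_N$. We normalize it to take the value $1$ on a general constant vector. Then $y$ identifies the $\Lambda_i$ with a chain
\[
\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_{n-1}\subset\tO .
\]
Put $u=y(\xi_2)$ and $u'=y(\xi_1)$. The map $y$ also identifies $\cO_P(1)$ along $\tG$ with $y(\cN)$. The general sections $\xi_1,\xi_2$ do not vanish at any $b$, so $y(\cN)=u\tO=u'\tO$. We set
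\[
a_b=-\ord_{E_b}K,\qquad c_b=\ord_{E_b}C,\qquad z_b=v_b(u),
\]
and write $a,c,z$ for their sums over $b$. The entries of $A$ lie in $\fm$, so $z_b\geq1$ and $s\leq z$.

\begin{proposition}\label{delta}
We have $T^1=\Lambda_1/(u\Lambda_0+u'\Lambda_0)$. The numbers $\delta_i=\ell(\tO/\Lambda_i)$ satisfy
\begin{equation}\label{deltai}
\delta_i=\delta-i(m-z)\qquad(0\leq i\leq n-1),
\end{equation}
and
\begin{equation}\label{twodelta}
2\delta=a+c+(n-2)m .
\end{equation}
\end{proposition}

\begin{proof}
The first claim is the definition of $T^1$. For $1\leq i\leq n-1$, the module $\Lambda_i/u\Lambda_{i-1}$ is the $i$-th symmetric power of $\cO^r/\langle\xi_2,\dots,\xi_N\rangle$, so it has length $m$. Thus $m=\delta_{i-1}+z-\delta_i$, which gives \eqref{deltai}.

Theorem \ref{BE} and the generator $\omega_0$ identify the dualizing module $\omega_\Gamma$ with $\Lambda_{n-2}$. On the other hand $\omega_P=\omega_{\tX}\otimes\det\cN\otimes\cO_P(-r)$, so adjunction gives
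\[
\omega_{\tG}=\big(\omega_{\tX}\otimes\det\cN\otimes\cO_P(n-2)\big)\big|_{\tG}.
\]
These two identifications agree on $\Gamma\setminus\{0\}$ up to a constant. Indeed, each is an isomorphism between the determinant of the normal bundle of $\Gamma$ in $X$ and $\Lambda_1^{\otimes(n-2)}$. Both are pulled back from the locus of rank $r-1$ in the space of all $r\times(N-2)$ matrices, where they differ by an invertible function. The closure of that locus is a cone and a normal variety, and its boundary has codimension at least two. So the function is constant.

Therefore the submodule $\omega_{\tG}\subset\omega_\Gamma=\Lambda_{n-2}$ is the ideal of $\tO$ of order $a_b+c_b+(n-2)z_b$ at $b$. By duality it has colength $\delta$ in $\omega_\Gamma$. Hence
\[
\delta+\delta_{n-2}=a+c+(n-2)z,
\]
and \eqref{twodelta} follows from \eqref{deltai}.
\end{proof}

\begin{lemma}\label{gauss}
We have $a\geq c-nz+s$.
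\end{lemma}

\begin{proof}
Fix $b$, put $E=E_b$, and work in the discrete valuation ring $\cO_{\tX,E}$, with uniformizer $\varpi$. Let $A'$ be an $r\times r$ submatrix of $A$ whose columns form a basis of $\cN$. Let $d$ be the order of the pole of $A'^{-1}$.

A section of $\cN^*$ that is general along $E$, viewed as a covector on $\cO_{\tX}^r$, has a pole of order exactly $d$. Since $b$ is a general point of $P|_E$, it follows that $z_b=d$. Choose a coordinate $x_j$ of least order $\nu$ along $E$. The entries of $A$ lie in $\fm$, so $\nu\leq d$.

The map $P|_E\to\mathbb P^{N-1}$ is generically finite, because its image meets a general line. Hence the map from $E$ to the Grassmannian given by $\cO_{\tX}^N\to\cN$ is generically finite too. So the regular matrix $A'^{-1}A$ has entries $g_1,\dots,g_{n-1}$ whose restrictions to $E$ are algebraically independent. The form $dx_j\wedge dg_1\wedge\dots\wedge dg_{n-1}$ then has order $\nu-1$.

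The identity
\[
d(A'^{-1}A)=A'^{-1}\big(dA-dA'\cdot A'^{-1}A\big)
\]
shows that each $\varpi^{d}\,dg_i$ is a regular combination of $dx_1,\dots,dx_N$. A wedge product of $n$ distinct $dx_i$ equals $\pm\omega_0$ times a maximal minor of $A$, so it has order at least $c_b-a_b$. Therefore
\[
c_b-a_b\leq(n-1)d+\nu-1\leq nz_b-1 .
\]
Now sum over $b$.
\end{proof}

The next inequality is the only place where $\tau$ enters.

\begin{proposition}\label{count}
For every ideal $\fa\subseteq\cO$ of finite colength and every integer $k\geq1$,
\[
\binom{k+1}{2}\tau\ \geq\ v(\fa)+kz-\delta_1-(k+1)\,\ell(\cO/\fa).
\]
\end{proposition}

\begin{proof}
Choose a vector space $V$ of dimension $\tau$ with $\Lambda_1=V+u\Lambda_0+u'\Lambda_0$. Since $\Lambda_0\subset\Lambda_1$, iteration gives
\[
\Lambda_1\subset\sum_{i+j<k}u^iu'^jV+\sum_{i+j=k}u^iu'^j\Lambda_0 .
\]
Take images in $\tO/u^k\fa\tO$, which has dimension $kz+v(\fa)$. The image of the left side has codimension at most $\delta_1$. The first sum has dimension at most $\binom{k+1}2\tau$. As $u'\tO=u\tO$, the image of each of the $k+1$ terms of the second sum is a quotient of $\cO/\fa$.
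\end{proof}

\section{Adjunction conditions and the Frobenius map}\label{sec:adj}

For rational $t\geq0$ consider the ideal
\[
\fa_t=\{h\in\cO:\ \dv(\pi^*h)+K\geq\lfloor tC\rfloor\}.
\]
The colength of $\fa_0$ is the geometric genus, that is, the number of adjunction conditions. By definition,
\begin{equation}\label{order}
v(\fa_t)\geq a+tc-s .
\end{equation}
In this section we prove two estimates.

\begin{theorem}\label{colength}
For every rational $t\geq 0$ we have $\ell(\cO/\fa_t)\leq\big(\tfrac12+t\big)^n m$.
\end{theorem}

\begin{proposition}\label{half}
We have $2\delta_{n-1}\geq a-s$. Consequently
\begin{equation}\label{clower}
c\geq nm-2(n-1)z-s .
\end{equation}
\end{proposition}

Both are proved by reduction to characteristic $p$. We spread out the objects of Section \ref{sec:polar}, and any finite set of further ideals and identities, over a finitely generated subring of $\C$. By generic flatness we may localize that subring so that the closed geometric fibers retain the resolution, the divisors, the ideal $\fa_t$, the free resolutions and all the lengths involved. Applying generic flatness to associated graded rings, we may also retain the whole Hilbert--Samuel functions of finitely many $\fm$-primary ideals. These fibers occur in arbitrarily large characteristics $p$. We keep the same notation for them.

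In characteristic $p$, let $\Phi:F_*R\to R$ be the Cartier operator, and put $\mathbf f=f_1\cdots f_r$. The $R$-module $F_*R$ is free of rank $p^N$, and the form $(g,h)\mapsto\Phi(gh)$ is perfect. In particular, an element $g$ lies in a Frobenius power $J^{[p]}$ if and only if $\Phi(gR)\subset J$.

The Cartier operator of $X$ sends $h\omega_0$ to $\Phi(\mathbf f^{p-1}h)\omega_0$; see \cite{fedder}. On $\tX$ it maps $\omega_{\tX}(-D)$ into $\omega_{\tX}(-\lfloor D/p\rfloor)$ for every exceptional divisor $D$, as one checks on monomials. So, as in \cite{smith}, for $h\in\cO$ we have
\begin{equation}\label{trace}
\dv(\pi^*h)+K\geq D\quad\Longrightarrow\quad \dv\big(\pi^*\Phi(\mathbf f^{p-1}h)\big)+K\geq\lfloor D/p\rfloor .
\end{equation}
Finally, put $\bar R=R/I^{[p]}$. Since $f$ is a regular sequence,
\[
\gr_I\bar R=\cO[T_1,\dots,T_r]/(T_1^p,\dots,T_r^p).
\]

\subsection{The number of adjunction conditions}

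We begin in characteristic zero. View each $\xi_j$ as the linear form $\sum_i(\partial f_i/\partial x_j)Y_i$, and let
\[
\cR=\cO[\xi_2,\dots,\xi_N]\subset\cO[Y_1,\dots,Y_r].
\]
The module $\langle\xi_2,\dots,\xi_N\rangle\subset\cO^r$ has $n+r-1$ generators and colength $m$. As $\cO$ is Cohen--Macaulay, its Buchsbaum--Rim multiplicity is $m$ \cite{BR}. This means that
\begin{equation}\label{BR}
\ell\big(\cO[Y]_k/\cR_k\big)=\frac{m\,k^{N-1}}{(N-1)!}+O(k^{N-2}).
\end{equation}
We pass to leading terms, in the manner of \cite{LM}. For $\alpha\in\mathbb N^r$, let $\fb_\alpha$ be the ideal of those $g\in\cO$ for which $\cR_{|\alpha|}$ contains an element
\[
gY^\alpha+\text{lexicographically smaller terms}.
\]
Then $\fb_\alpha\fb_\beta\subset\fb_{\alpha+\beta}$, and $\fj^{|\alpha|}\subset\fb_\alpha$ by Cramer's rule. The left side of \eqref{BR} equals $\sum_{|\alpha|=k}\ell(\cO/\fb_\alpha)$. Define
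\[
\|\alpha\|=\lim_{k\to\infty}\frac{e(\fb_{k\alpha})^{1/n}}{k}.
\]
We use the Minkowski inequality $e(JJ')^{1/n}\leq e(J)^{1/n}+e(J')^{1/n}$ of Teissier, Rees and Sharp \cite{RS}. It shows that the limit exists and is subadditive. The limit is also homogeneous and at most $|\alpha|\,e(\fj)^{1/n}$. So it extends to a continuous convex function on the open orthant.

Let $U=(U_1,\dots,U_r)$ be uniformly distributed on $[0,1]^r$.

\begin{lemma}\label{convex}
We have $e(\fj)\leq n!\,m$ and $\E\|U\|^n\leq2^{-n}n!\,m$.
\end{lemma}

\begin{proof}
Let $G=(G_1,\dots,G_r)$ have independent exponential coordinates of mean $1$. We first show that
\begin{equation}\label{expo}
\E\|G\|^n\leq n!\,m .
\end{equation}
For fixed $\alpha$, the equality of volume and multiplicity for graded families \cite{cut,LM} says that $n!\,\ell(\cO/\fb_{k\alpha})/k^n\to\|\alpha\|^n$.

An ideal $J\supset\fm^q$ has $O(q^{n-1})$ generators. Indeed, for a parameter $x$, the space $J/\fm J$ lies in the kernel of $x$ on $\cO/\fm J$, and that kernel has length $\ell(\cO/(\fm J+x\cO))$. Since $\fb_{\alpha+\beta}\supset\fj^{|\beta|}\fb_\alpha$, we deduce
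\[
\ell(\cO/\fb_{\alpha+\beta})\leq\ell(\cO/\fb_\alpha)+O\big(|\beta|\,|\alpha+\beta|^{n-1}\big).
\]
Suppose that $\alpha_k/k$ tends to a point $\alpha$ of the open orthant. Compare $\alpha_k$ with the integral multiples of a rational vector slightly larger than $\alpha$. This gives $\liminf n!\,\ell(\cO/\fb_{\alpha_k})/k^n\geq\|\alpha\|^n$. By Fatou's lemma and \eqref{BR},
\[
\int_{|\alpha|=1}\|\alpha\|^n\,d\alpha_1\cdots d\alpha_{r-1}\leq\frac{n!\,m}{(N-1)!}.
\]
By homogeneity the left side is $\E\|G\|^n/(N-1)!$. This proves \eqref{expo}.

Let $W$ be a discrete valuation ring containing $\cO$. The $W$-span of $\xi_2,\dots,\xi_N$ has a triangular basis with leading terms $g_iY_i$, and $g_1\cdots g_r$ generates $\fj W$. The monomials in this basis have distinct leading monomials, so $\fb_\alpha W\subset g^\alpha W$. Put $\mathbf 1=(1,\dots,1)$. It follows that $\fb_{k\mathbf 1}$ lies in the integral closure of $\fj^k$. With Jensen's inequality we get
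\[
e(\fj)\leq\|\mathbf 1\|^n\leq\E\|G\|^n\leq n!\,m .
\]

Finally, $2U_i$ and $G_i$ have the same mean. Their distribution functions $\min(x/2,1)$ and $1-\exp(-x)$ cross exactly once on $(0,\infty)$, and the first is smaller near $0$. Integration by parts then gives $\E\psi(2U_i)\leq\E\psi(G_i)$ for convex $\psi$. Applying this in one coordinate at a time yields $\E\|2U\|^n\leq\E\|G\|^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{colength}]
Fix positive integers $L$ and $h$. For $\alpha\in\{0,\dots,L-1\}^r$ put
\[
\fd_\alpha=\fb_{h\alpha}\cdot\fj^{\lceil hLt\rceil+h(r+1)} .
\]
Reduce to a large characteristic $p$. Among the data we include these ideals, and elements of $\cR$ whose leading coefficients generate the $\fb_{h\alpha}$.

Let $J\subset R$ be the preimage of $\fa_t$, and put $\bar J=J^{[p]}/I^{[p]}\subset\bar R$. Then
\[
\ell(\bar R/\bar J)=p^N\ell(\cO/\fa_t).
\]
Choose $\kappa\geq0$, independent of $p$, with $\kappa C+K\geq0$, and put $q=\lceil tp\rceil+\kappa$. If $g\in R$ maps into $\fj^q$, then \eqref{trace} gives $\Phi(\mathbf f^{p-1}gR)\subset J$, so $\mathbf f^{p-1}g\in J^{[p]}$. Thus the ideal of initial forms $\gr\bar J\subset\gr_I\bar R$ contains $\fj^q\,(T_1\cdots T_r)^{p-1}$.

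The derivation $\partial/\partial x_j$ preserves Frobenius powers. So it preserves $\bar J$, and $\gr\bar J$ is stable under the induced operator
\[
\sum_i\frac{\partial f_i}{\partial x_j}\,\frac{\partial}{\partial T_i}.
\]
Identify $\cO[Y]/(Y_1^p,\dots,Y_r^p)$ with $\gr_I\bar R$ by
\[
Y^\beta\longmapsto(\partial/\partial T)^\beta(T_1\cdots T_r)^{p-1}.
\]
This is an isomorphism of $\cO$-modules because $(p-1)!$ is invertible. The operator above becomes multiplication by $\xi_j$. Hence $\gr\bar J$ contains the image of $\fj^q\cR$.

Let $\beta\in\{0,\dots,p-1\}^r$, and put $\alpha=\lfloor L\beta/p\rfloor$ and $k=\lfloor p/(hL)\rfloor$. The entries of $\beta-kh\alpha$ lie between $0$ and $p/L+hL$. The leading coefficients of $\gr\bar J$ at $Y^\beta$ therefore include
\[
\fj^{\,q+|\beta-kh\alpha|}\,\fb_{h\alpha}^{\,k},
\]
and this ideal contains $\fd_\alpha^k$ when $p$ is large. Summing over $\beta$ gives
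\[
p^N\ell(\cO/\fa_t)\leq\lceil p/L\rceil^r\sum_\alpha\ell(\cO/\fd_\alpha^k).
\]
The Hilbert--Samuel functions on the right do not depend on $p$. Letting $p\to\infty$, we obtain in characteristic zero
\[
n!\,\ell(\cO/\fa_t)\leq\frac1{L^r}\sum_\alpha\frac{e(\fd_\alpha)}{(hL)^n}.
\]
Apply the Minkowski inequality to $\fd_\alpha$. Then let $h\to\infty$, and afterwards $L\to\infty$. The Riemann sums converge, and
\[
n!\,\ell(\cO/\fa_t)\leq\E\big(\|U\|+t\,e(\fj)^{1/n}\big)^n .
\]
By Lemma \ref{convex} and the triangle inequality for the $n$-th mean, the right side is at most $(\frac12+t)^n\,n!\,m$.
\end{proof}

\subsection{A lower bound for the colength of $\Lambda_{n-1}$}

\begin{proof}[Proof of Proposition \ref{half}]
Put $\Lambda=\Lambda_{n-1}$ and reduce to a large characteristic $p$. Let $F^*$ be the Frobenius functor of $R$, which is exact. Then $S=F^*\tO$ is an $\bar R$-algebra, free of rank $p^N$ over $\tO$, and
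\[
\ell(S/F^*\Lambda)=p^N\delta_{n-1}.
\]
The map $\Phi$ induces a linear form $\phi:S\to\tO$ for which the pairing $\phi(gh)$ is perfect. Let $x\in\fm$ be nonzero on each branch of $\Gamma$, and put $S'=S[1/x]=(F^*\Lambda)[1/x]$.

Take a free resolution of $\Lambda$ over $\cO$ of length $n-1$. Applying $F^*$ gives a free resolution of $F^*\Lambda$ over $\bar R$. Its reduction modulo $I$ is the Frobenius transform over $\cO$ of the original resolution. That transform is acyclic by the theorem of Peskine and Szpiro \cite[Th\'eor\`eme I.1.7]{PS}. So $\operatorname{Tor}_1^{\bar R}(F^*\Lambda,\cO)=0$, and $M=F^*\Lambda/IF^*\Lambda$ is Cohen--Macaulay of dimension one. It follows that
\begin{equation}\label{grfree}
\gr_IF^*\Lambda=M[T_1,\dots,T_r]/(T_1^p,\dots,T_r^p),
\end{equation}
and that this module has no $x$-torsion. Hence $F^*\Lambda\cap I^kS'=I^kF^*\Lambda$ for all $k$.

Put $\rho=r(p-1)$. For $0\leq k\leq\rho$ let
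\[
S_k=(S\cap I^kS')/(S\cap I^{k+1}S'),
\]
and let $S_k^\circ\subset S_k$ be the image of $I^kS$. These are lattices over $\tO$ of the same rank, and $S_k^\circ$ contains the $k$-th graded piece of $F^*\Lambda$. Therefore
\begin{equation}\label{sumk}
p^N\delta_{n-1}\geq\sum_{k=0}^{\rho}\ell(S_k/S_k^\circ).
\end{equation}

The product of $I^kS'$ and $I^{\rho+1-k}S'$ is zero. By \eqref{grfree} their ranks add up to $p^N$, so each is the orthogonal of the other. Thus $\phi$ induces a perfect pairing $S_k\times S_{\rho-k}\to\tO$. On $S_k^\circ\times S_{\rho-k}^\circ$ its values lie in
\[
\phi(I^\rho S)=\Phi(\mathbf f^{p-1}R)\,\tO .
\]
Apply \eqref{trace} with $D=K$. For large $p$ the coefficients of $\lfloor K/p\rfloor$ are at least $-1$, so this ideal has order at least $a_b-1$ at $b$. Taking the determinant of the pairing gives
\[
\ell(S_k/S_k^\circ)+\ell(S_{\rho-k}/S_{\rho-k}^\circ)\geq(a-s)\operatorname{rank}S_k .
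\]
The ranks of the $S_k$ add up to $p^N$. So summing over $k$ and using \eqref{sumk} gives $2\delta_{n-1}\geq a-s$.

By Proposition \ref{delta}, $2\delta_{n-1}=a+c-nm+2(n-1)z$. This gives \eqref{clower}.
\end{proof}

\section{The quotient $\mu/\tau$ for complete intersection singularities}\label{sec:quot}

We can now eliminate $a$, $c$ and $\delta$ from Proposition \ref{count}.

\begin{theorem}\label{master}
For every integer $k\geq1$ and every real $w\in[0,n/2]$,
\[
\binom{k+1}2\tau\ \geq\ \big(2-w-(k+1)\exp(-w)\big)\,m+\Big(k-1-\frac{3n}2\Big)z .
\]
In particular,
\begin{equation}\label{kone}
\tau\geq\frac3{10}\,m-\frac{3n}2\,z .
\end{equation}
\end{theorem}

\begin{proof}
By continuity we may assume that $w$ is rational. Put $t=\frac12-\frac wn\in[0,\frac12]$. Using \eqref{order} and \eqref{twodelta}, then Lemma \ref{gauss}, then \eqref{clower} and $s\leq z$, we get
\begin{align*}
v(\fa_t)-\delta&\geq\frac{a-c}2+tc-s-\frac{n-2}2\,m\\
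&\geq tc-\frac{nz+s}2-\frac{n-2}2\,m\\
&\geq(1-w)\,m-\frac{3n}2\,z .
\end{align*}
Theorem \ref{colength} gives $\ell(\cO/\fa_t)\leq(1-w/n)^nm\leq\exp(-w)\,m$. Now apply Proposition \ref{count} to $\fa_t$, with $\delta_1=\delta-m+z$. For \eqref{kone}, take $k=1$ and $w=\log2$, and note that $1-\log2>3/10$.
\end{proof}

In low dimensions we also use the following variant.

\begin{lemma}\label{zsquare}
We have $c\leq nm+(n+1)z$ and
\[
z^2\leq\tau\big((3n-2)m+(n+5)z\big).
\]
\end{lemma}

\begin{proof}
The image of $\cO$ in $\tO/\fa\tO$ has codimension at most $\delta$. So $v(\fa)-\delta\leq\ell(\cO/\fa)$ for every $\fa$. Take $\fa=\fa_{1/2}$. Then Theorem \ref{colength}, \eqref{order} and \eqref{twodelta} give $a\leq nm+2s$. Lemma \ref{gauss} now gives $c\leq nm+nz+s$, which proves the first claim. By \eqref{twodelta},
\[
2\delta\leq(3n-2)m+(n+3)z .
\]
Apply Proposition \ref{count} with $\fa=\cO$ and $k=\max(1,\lceil2\delta/z\rceil)$. Since $\delta_1\leq\delta\leq kz/2$, we get $(k+1)\tau\geq z$. Hence $z^2\leq\tau(2\delta+2z)$.
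\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $n\geq2$ and $\mu\leq m$. If $\tau>m/200$ there is nothing to prove. Otherwise \eqref{kone} gives
\begin{equation}\label{zlower}
z\geq\frac m{5.1\,n}.
\end{equation}
Multiply the second inequality of Lemma \ref{zsquare} by $m/(\tau z^2)$ and use \eqref{zlower}. We obtain
\[
\frac m\tau\leq26.01\,n^2(3n-2)+5.1\,n(n+5)<80\,n^3 .
\]

Now let $n\geq20$. Put $w=\frac52\log n$ and $k=\lfloor10.2\,nw\rfloor$. Then $w\leq n/2$ and
\[
k+1\leq25.5\,n\log n+1\leq n^{5/2}=\exp(w).
\]
Theorem \ref{master} and \eqref{zlower} give
\[
\binom{k+1}2\tau\geq(1-w)m+\frac{10.2\,nw-2-1.5\,n}{5.1\,n}\,m\geq wm .
\]
Since $\binom{k+1}2\leq52.1\,n^2w^2$, we conclude that $m/\tau\leq52.1\,n^2w<131\,n^2\log n$.
\end{proof}

The bound must grow with $n$. This is shown by the semi-homogeneous hypersurfaces that occur in \cite{almiron,wahl} for $n=2$.

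\begin{ex}\label{fermat}
Let $\sigma=x_0+\dots+x_n$ and $f=x_0^d+\dots+x_n^d+\sigma^{d+1}$. Euler's formula shows that $T^1$ is the cokernel of $\sigma^{d+1}$ on the Milnor algebra. The associated graded ring of that algebra is $\C[x]/(x_0^{d-1},\dots,x_n^{d-1})$. On this ring all powers of $\sigma$ have maximal rank in each degree \cite{stanley}. So $\tau$ is at most the total dimension of the $d+1$ middle graded pieces, while $\mu=(d-1)^{n+1}$. Therefore
\[
\limsup_{d\to\infty}\frac\tau\mu\leq\operatorname{vol}\Big\{\alpha\in[0,1]^{n+1}:\ \frac n2\leq|\alpha|\leq\frac n2+1\Big\}.
\]
By the local central limit theorem, the right side is asymptotic to $\sqrt{6/(\pi n)}$.
\end{ex}

\begin{corollary}
Let $Q_n$ be the supremum of $\mu/\tau$ over all ICIS of dimension $n$ and all codimensions. Then, as $n\to\infty$,
\[
(1+o(1))\sqrt{\pi n/6}\ \leq\ Q_n\ \leq\ 131\,n^2\log n .
\]
\end{corollary}

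The analogues of Example \ref{fermat} in large codimension behave differently. For them the quotient is bounded independently of the dimension.

\begin{corollary}
Suppose that $f_1,\dots,f_r$ have the same order $d\geq2$ and that their initial forms define an ICIS. If $r\geq32n^2$, then $\mu/\tau<4$.
\end{corollary}

\begin{proof}
We may assume that $n\geq2$. Take for $\tX$ the blow-up of the origin, with exceptional divisor $E$. Then $\cN=\cO_{\tX}(-(d-1)E)^r$, so $c=rz$. Lemma \ref{zsquare} gives $z\leq nm/(r-n-1)\leq m/(31n)$. By \eqref{kone}, $\tau\geq(\frac3{10}-\frac3{62})m>m/4$.
\end{proof}

It remains to close the gap between the two bounds for $Q_n$.

\begin{question}
Is $Q_n=O(\sqrt n)$? Does at least Liu's bound $\mu/\tau\leq n+1$ hold for every ICIS of dimension $n$?
\end{question}

\end{document}
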